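# Full diversity with linear receivers from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Wong proved that a linear space-time code has full diversity under zero-forcing (ZF) and MMSE reception if its equivalent channel matrix has full column rank for every nonzero channel. We prove this from three elementary facts: a positive continuous function on a compact set has a positive minimum, the triangle inequality, and the volume of a ball. The proof treats both receivers and all finite constellations at once. It uses no post-equalizer SNR, Gaussian tail bound or Gaussian integral over the channel. We also give a short proof of their second theorem, on the optimal precoder for Toeplitz codes.

## 1. The theorem

Norms of vectors are Euclidean, and $A^*$ is the conjugate transpose of $A$. A linear code for $M$ transmit antennas and one receive antenna is a map

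$$X(x)=\sum_{\ell=1}^L x_\ell A_\ell,\qquad x\in\mathbb C^L,\quad A_\ell\in\mathbb C^{N\times M}.$$

Its equivalent channel matrix is $H=H(h)=(A_1h\ \cdots\ A_Lh)$, so that $Hx=X(x)h$.

Let $\mathcal S\subset\mathbb C$ be a finite constellation with at least two points, minimum distance $d$ and mean energy $E_s$. When $s\in\mathcal S^L$ is sent, the receiver knows $h$ and observes

$$y=Hs+\sigma w.$$

Here $h\sim\mathcal{CN}(0,\Sigma)$ and $w\sim\mathcal{CN}(0,I_N)$ are independent, and $\Sigma$ is positive definite. The SNR is $\rho=E_s/\sigma^2$.

A linear receiver computes $\hat x=(H^*H+\tau\sigma^2I)^{-1}H^*y$, where $\tau=0$ for ZF and $\tau=1/E_s$ for MMSE. This formula solves the normal equations of a least-squares problem: $\hat x$ minimizes

$$J(x)=\|y-Hx\|^2+\tau\sigma^2\|x\|^2\qquad(x\in\mathbb C^L).$$

The decision $\hat s$ is obtained by rounding each entry of $\hat x$ to a nearest point of $\mathcal S$. *Full diversity* means that the error probability is $O(\rho^{-M})$.

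**Theorem 1** ([1, Theorem 1], for any constellation). *The following conditions are equivalent:*

*(a) $H(h)^*H(h)$ is nonsingular for every nonzero $h\in\mathbb C^M$;*

*(b) $X(x)^*X(x)$ is nonsingular for every nonzero $x\in\mathbb C^L$.*

*If they hold, the ZF and MMSE receivers have full diversity. More precisely, there is $c>0$, depending only on the code, such that for every $s\in\mathcal S^L$ and $\sigma>0$,*

$$\Pr(\hat s\ne s)\le\frac{\mathbb E\big[(\|w\|^2+\tau\|s\|^2)^M\big]}{M!\,\det\Sigma}\left(\frac{4\sigma}{cd}\right)^{2M}.\tag{1}$$

This bounds the block error probability, and hence the error probability of every symbol.

For PAM, square QAM and PSK, the peak energy is at most $3E_s$, so $\tau\|s\|^2\le3L$. For these constellations, (1) gives

$$\Pr(\hat s\ne s)\le\frac{C}{\det\Sigma}\left(\frac{\sigma}{d}\right)^{2M},\tag{2}$$

with $C$ depending only on the code. This is the form of the final ZF bound in [1], including its dependence on the covariance and the constellation.

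## 2. Previous work and what is new

**Known results.** Zhang, Liu and Wong [2] proved that Toeplitz codes have full diversity under ZF. The general criterion is in [1]. Shang and Xia [3] gave a criterion for ZF and MMSE that also allows conjugated symbols. Guo and Xia [4] extended it to group decoding with partial interference cancellation. Natarajan and Rajan [5, 6] recast the conditions of [4] as rank conditions and extended them to relay networks.

**The standard proof.** The proof in [1] bounds two Gram determinants by compactness and takes their ratio by Cramer's rule. It then bounds three exact symbol-error formulas and averages over $h$. The later argument of [4], as presented in [6, Appendix A], uses projections and the Chernoff bound instead. With everything inessential removed, this route has five steps:

1. Obtain a uniform nondegeneracy constant by compactness.
2. Find the noise variance after zero-forcing, and bound it by a multiple of $\sigma^2/\|h\|^2$.
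3. Apply a Gaussian tail bound for fixed $h$.
4. Integrate the resulting exponential against the Gaussian law of $h$.
5. Give a further argument for MMSE.

Step 5 is needed because the MMSE output contains interference from the other symbols. In [1], the MMSE case is asserted to follow from the ZF case. However, MMSE does not always have a smaller error probability than ZF [7]. Nor can one simply replace the MMSE filter by its high-SNR limit. Errors typically occur when $\|h\|$ is of order $\sigma$, and there $H^*H$ and $\tau\sigma^2I$ have the same order.

**What is new.** The contribution is the proof; the criterion itself is known. We keep step 1, and we condition on the noise instead of the channel. One triangle inequality and the volume of a ball then replace steps 2–5. The distribution of the equalizer output is never needed, so there is no separate MMSE case. The price is a crude numerical constant, since we use the norm of the whole noise vector. Theorem 1 of [1] makes no claim about that constant.

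This comparison is with the arguments in [1] and [6]. For [3]–[5], I rely on their stated results and on the account in [6].

**Borrowed ideas.** That errors are typically caused by deep fades is a textbook principle [8, Chapter 3]. Here it becomes an exact inclusion of events. Comparing a regularized metric with its value at the transmitted point is a standard device, used for lattice decoding by Jaldén and Elia [9].

## 3. Proof of Theorem 1

**Step 1: compactness.** Since $H(h)x=X(x)h$, both (a) and (b) say that $X(x)h\ne0$ whenever $x\ne0$ and $h\ne0$. So they are equivalent. If they hold, the continuous function $\|X(x)h\|$ has a minimum $c>0$ on the compact set $\|x\|=\|h\|=1$. By scaling,

$$\|H(h)x\|\ge c\,\|h\|\,\|x\|\qquad\text{for all }h,x.$$

**Step 2: an error forces a small channel.** Put $R=(\|w\|^2+\tau\|s\|^2)^{1/2}$. Then $J(\hat x)\le J(s)=\sigma^2R^2$, so both $H\hat x$ and $Hs$ lie within $\sigma R$ of $y$. Hence

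$$c\,\|h\|\,\|\hat x-s\|\le\|H\hat x-Hs\|\le2\sigma R.\tag{3}$$

Rounding can fail only if $\|\hat x-s\|\ge d/2$. Therefore

$$\hat s\ne s\quad\Longrightarrow\quad\|h\|\le\frac{4\sigma R}{cd}.\tag{4}$$

**Step 3: small channels are rare.** The density of $h$ is at most $1/(\pi^M\det\Sigma)$, and a ball of radius $a$ in $\mathbb C^M$ has volume $\pi^Ma^{2M}/M!$. Thus

$$\Pr(\|h\|\le a)\le\frac{a^{2M}}{M!\,\det\Sigma}.$$

Since $R$ is independent of $h$, we may take $a=4\sigma R/(cd)$ and average over $R$. This gives (1). The moment in (1) is finite and does not depend on $\sigma$, so the bound is $O(\rho^{-M})$. ∎

The proof of the main theorem is now complete. The remaining sections recover the other principal claims of [1].

## 4. Consequences and variants

### Toeplitz codes

The Toeplitz code with an invertible $M\times M$ precoder $B$ is given by $X(x)h=x*(Bh)$, where

$$(x*g)_n=\sum_k x_{n-k+1}\,g_k$$

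and out-of-range entries are zero. Its length is $N=L+M-1$. Convolution is multiplication of polynomials, and a product of nonzero polynomials is nonzero. So Theorem 1 applies.

Now fix a multiplexing gain $0\le r<L/N$, and use square QAM of size $\mu\asymp\rho^{rN/L}$. Since $d^2=6E_s/(\mu-1)$, we have $(\sigma/d)^2\le\mu/(6\rho)$. By (2), both ZF and MMSE satisfy

$$\Pr(\hat s\ne s)=O\big(\rho^{-M(1-rN/L)}\big).$$

As $L\to\infty$, this exponent tends to the optimal tradeoff $M(1-r)$ of [10]. This is the tradeoff result of [1].

### Maximum likelihood and decision feedback

Step 2 uses only one property of the receiver: *whenever it errs, some $x$ satisfies $J(x)\le J(s)$ and $\|x-s\|\ge d/2$.* So (1) holds for every receiver with this property.

For maximum-likelihood (ML) detection, take $\tau=0$ and $x=\hat s$.

A ZF or MMSE decision-feedback receiver repeatedly minimizes $J$ with the already decided symbols held fixed, and then rounds one more coordinate. Take $x$ to be the minimizer at the first wrong decision. All earlier decisions were correct, so $s$ was feasible and $J(x)\le J(s)$. The wrong rounding gives $\|x-s\|\ge d/2$. This works for any detection order, even one that depends on $h$ and $y$.

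### Unbiased MMSE

Some authors round $\hat x_\ell/\beta_\ell$ instead of $\hat x_\ell$, where

$$\beta_\ell=\big[(H^*H+\tau\sigma^2I)^{-1}H^*H\big]_{\ell\ell}\in(0,1].$$

Inequality (3) holds for every $s\in\mathbb C^L$ and every $w$. Applied to the $\ell$th unit vector with $w=0$, it gives $c\|h\|(1-\beta_\ell)\le2\sigma\sqrt\tau$.

An error in symbol $\ell$ requires $|\hat x_\ell-\beta_\ell s_\ell|\ge\beta_\ell d/2$, and hence

$$d/2\le|\hat x_\ell-s_\ell|+(1-\beta_\ell)(|s_\ell|+d/2).$$

Multiplying by $c\|h\|$ gives (4) with $R$ replaced by $R+\sqrt\tau(\|s\|+d/2)$. Step 3 again gives full diversity.

### Other channel and noise laws

Step 3 needs only that $h$ has a bounded density, that $w$ is independent of $h$, and that $\mathbb E\|w\|^{2M}<\infty$. The bound $O(\rho^{-M})$ therefore holds under these assumptions alone.

### The exponent is exactly $M$

Return to the Gaussian model, with $s$ uniform on $\mathcal S^L$. Choose two symbol vectors that differ only in position $\ell$, by distance $d$. Given $h$, the two error probabilities of any test between them sum to at least

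$$2Q\big(d\|A_\ell h\|/(\sqrt2\,\sigma)\big),$$

where $Q$ is the standard Gaussian tail function. On the event $\|h\|\le\sigma$, this is bounded below by a positive constant. For $\sigma\le1$, that event has probability at least a constant times $\sigma^{2M}$, because the density of $h$ is bounded below on the unit ball. So every receiver has symbol error probability at least a constant times $\rho^{-M}$ at high SNR.

## 5. The optimal precoder for ML detection

The second theorem of [1] is independent of the first. Its proof there uses bounds on all principal minors of a Toeplitz Gram matrix, an expansion of the characteristic polynomial, and a cited determinant inequality. We replace these by a symmetry argument and one scalar Gaussian integral.

Write $\Sigma=V\operatorname{diag}(\lambda_1,\dots,\lambda_M)V^*$, with $V$ unitary and $\lambda_1\ge\dots\ge\lambda_M>0$. Call $B$ *admissible* if it has $M$ columns, at most $M$ rows, and $\operatorname{tr}B^*B\le1$.

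For a difference $e=s-s'\ne0$ of vectors in $\mathcal S^L$, the average pairwise error probability of the Toeplitz code is

$$P_B(e)=\mathbb E\,q\big(\|e*(Bh)\|^2\big),\qquad q(u)=Q(\kappa\sqrt u).$$

Our noise normalization gives $\kappa=1/(\sqrt2\sigma)$, while [1] uses $\kappa=1/(2\sigma)$. The proof works for every $\kappa>0$.

Craig's formula [11] states that, for $u\ge0$,

$$q(u)=\frac1\pi\int_0^{\pi/2}\exp(-t_\theta u)\,d\theta,\qquad t_\theta=\frac{\kappa^2}{2\sin^2\theta}.\tag{5}$$

In particular, $q$ is strictly decreasing and strictly convex. For $p\in[0,\infty)^M$ with $\sum_kp_k\le1$, define

$$G(p)=\frac1\pi\int_0^{\pi/2}\prod_{k=1}^M(1+t_\theta d^2\lambda_kp_k)^{-1}\,d\theta.$$

**Theorem 2** ([1, Theorem 2]). *The function $G$ is strictly convex, and its minimizer $p^\circ$ has support $\{1,\dots,K\}$ for some $K\ge1$. Let $V_K$ consist of the first $K$ columns of $V$, and put*

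$$B_\circ=\operatorname{diag}\big(\sqrt{p_1^\circ},\dots,\sqrt{p_K^\circ}\big)V_K^*.$$

*(i) Every admissible $B$ satisfies $\max_eP_B(e)\ge G(p^\circ)$. Equality requires $B^*B=B_\circ^*B_\circ$.*

*(ii) Every $e$ satisfies $P_{B_\circ}(e)\le G(p^\circ)$, with equality if and only if $\|e\|=d$.*

*Thus $B_\circ$ minimizes the worst-case pairwise error probability.*

This statement corrects two slips in the printed one. The power constraint on the matrix $\Gamma$ of singular values must be $\operatorname{tr}\Gamma^2\le1$. Also, the optimal $B$ is not unique, since $-B_\circ$ is equally good. It is $B^*B$ that is unique.

**Proof.** Replacing $h$ by $V^*h$ and $B$ by $BV$, we may assume $V=I$. The entries of $h$ are then independent. For $Z\sim\mathcal{CN}(0,v)$, $a\in\mathbb C$ and $t>0$, completing the square gives

$$\mathbb E\exp(-t|a+Z|^2)=\frac{\exp\big(-t|a|^2/(1+tv)\big)}{1+tv}\le\frac1{1+tv}.\tag{6}$$

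*The minimizer and part (i).* We combine convexity and symmetry, as is usual in transmit covariance optimization (compare [12]). On the compact convex set $\{W\succeq0:\operatorname{tr}W\le1\}$, define

$$\Phi(W)=\mathbb E\,q(d^2h^*Wh).$$

By (5), and (6) with $a=0$, we have $\Phi(\operatorname{diag}p)=G(p)$.

The function $\Phi$ is continuous. It is strictly convex because $q$ is, and because distinct Hermitian forms differ on a nonempty open set of vectors $h$. So $G$ is strictly convex, and $\Phi$ has a unique minimizer.

Changing the sign of one entry of $h$ preserves its law. The minimizer is therefore unchanged by conjugation with any diagonal sign matrix. Hence it is diagonal, and it equals $\operatorname{diag}p^\circ$.

Since $q$ is strictly decreasing, $p^\circ\ne0$. If $p_i^\circ=0<p_j^\circ$ with $i<j$, then swapping these two entries would not increase $G$, because $\lambda_i\ge\lambda_j$. This contradicts uniqueness, so the support is $\{1,\dots,K\}$.

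A difference vector with $\|e\|=d$ has exactly one nonzero entry. For such a vector, $P_B(e)=\Phi(B^*B)$. This proves (i), and also equality in (ii) when $\|e\|=d$.

*Part (ii).* The vector $g=B_\circ h$ has independent entries $g_k\sim\mathcal{CN}(0,v_k)$, where $v_k=\lambda_kp_k^\circ>0$ for $k\le K$. Let $e_j$ be the first nonzero entry of $e$, so that $|e_j|\ge d$. For $1\le k\le K$,

$$z_k:=(e*g)_{j+k-1}=e_jg_k+(\text{a linear combination of }g_1,\dots,g_{k-1}).$$

Discard the other coordinates of $e*g$, and use (6) to integrate out $g_K,g_{K-1},\dots,g_1$ in that order:

$$\mathbb E\exp(-t\|e*g\|^2)\le\mathbb E\exp\Big(-t\sum_{k=1}^K|z_k|^2\Big)\le\prod_{k=1}^K\frac1{1+t|e_j|^2v_k}\le\prod_{k=1}^K\frac1{1+td^2v_k}.$$

Setting $t=t_\theta$ and using (5) gives $P_{B_\circ}(e)\le G(p^\circ)$.

Finally, suppose $\|e\|>d$. If $|e_j|>d$, the last inequality is strict for every $t>0$. Otherwise the last nonzero entry $e_m$ has $m>j$. The discarded coordinate $(e*g)_{m+K-1}=e_mg_K$ is then almost surely nonzero, so the first inequality is strict for every $t>0$. In both cases $P_{B_\circ}(e)<G(p^\circ)$. ∎
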